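\documentclass[letterpaper, oneside]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{blank}[thm]{}
\newtheorem{example}[thm]{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\x}{\mathbf{x}}
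\newcommand{\spr}{\mathbf{TSp}}
\newcommand{\ec}{\mathbf{EC}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\title{Restriction of Springer representations for all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a reductive group of any type, we give a closed formula for the restriction of graded Springer representations, with the action of the component group, to any parabolic subgroup of the Weyl group. Each coefficient is a quotient of two sums over Weyl groups, whose terms are products over roots read off from weighted Dynkin diagrams. When the grading and the component groups are forgotten we find a shorter formula. It yields recursions for Euler characteristics of Springer fibers in every type.
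\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a connected reductive group over $\C$ with Lie algebra $\g$, flag variety $\B$ and Weyl group $W$. To a nilpotent $N\in\g$ one attaches the Springer fiber
$$\B_N=\{\mathfrak b\in\B\mid N\in\mathfrak b\}.$$
By \cite{Spr} and \cite{Lus}, its cohomology carries an action of $W$, which commutes with that of the component group $A_N$ of the stabilizer of $N$. If $L$ is a Levi subgroup, the restriction of this representation to $W_L\times A_N$ can be expanded in terms of the Springer representations of $L$. The problem is to find the coefficients.

\cite{K1} found them, without the grading, when $G$ is classical and $W_L$ is the maximal parabolic subgroup of the same type. \cite{K3} added the grading in the same situation, and \cite{K2} expressed the ungraded representations of classical type by Kostka--Foulkes polynomials at $-1$. These papers rest on linear algebra in the natural representation, and for exceptional types \cite{K1} gives tables instead. Over a finite field the coefficients correspond to two-variable Green functions. The general formulas that we know for those (\cite{DM}, \cite{Lub}) take the generalized Green functions of $G$ and $L$ as input, and so depend on the Springer correspondence and the Lusztig--Shoji algorithm.

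Here we remove the hypotheses on both $G$ and $L$. Theorem \ref{thm:main} gives the coefficients in closed form for every $G$, every $L$ and every $N$, keeping the grading and both component groups. Its only inputs are the root system, two weighted Dynkin diagrams, and two torus elements representing classes in the component groups. Theorem \ref{thm:ec} gives a shorter formula for the coefficients in the recursion for Euler characteristics. The proofs are independent of type and use neither the Springer correspondence nor orthogonality of Green functions.

When $L$ is a torus the formula should be regarded as known, since it follows from the description of fixed loci in \cite{DLP} and the Riemann--Roch theorem. For larger $L$ the relevant varieties are not complete and carry local systems. Our main step is to complete them using the wonderful compactification of the adjoint group of $L$. The vector bundle on it that we need was used in \cite{Bal} and \cite{CR} in connection with Slodowy slices. For the interplay of Hodge polynomials with localization and Bia{\l}ynicki-Birula decompositions see \cite{Web}. Section \ref{sec:ec} was suggested by the axioms for characteristic classes of orbits in \cite{FRW}.

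A restriction formula says nothing about elliptic elements of $W$, and we have no closed formula for the graded character there. (For the ungraded values see \cite{CT}.) Also, our sums are large and involve cancellation. In the cases that they cover, \cite{K1} and \cite{K3} are much faster for numerical work.

\section{Notations and Preliminaries}
\begin{blank}
We assume that the center of $G$ is connected. This loses nothing, because we may pass to the adjoint group. Fix a maximal torus and a Borel subgroup $T\subset B$. Let $R$ be the set of roots and $R^+$ the set of roots of $B$. Fix a set $I$ of simple roots and let $P=LU\supset B$ be the corresponding parabolic subgroup, with $T\subset L$. We write $R_L^+$, $W_L$, $\B'$ and $Z(L)$ for the positive roots, Weyl group, flag variety and center of $L$. The group $Z(L)$ is connected.

The adjoint action is written $g\cdot x$, and $G_x$ is the stabilizer of $x$. Characters of a torus are written additively, and $e^\chi$ is the function defined by $\chi$. Given a cocharacter $h$, we write $\g_i$ for its weight spaces and $G_0$ for its centralizer.
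\end{blank}

\begin{blank}\label{note:spr}
By \cite{DLP} the homology of $\B_N$ is spanned by algebraic cycles. So the odd cohomology vanishes and $H^{2i}(\B_N)$ has Hodge type $(i,i)$. We let $W$ act as in \cite{Lus}, so that $H^0$ is trivial. For $a\in G_N$ define a class function on $W$ by
$$\spr_q(N,a)(w)=\sum_i \tr\big(wa,H^{2i}(\B_N)\big)q^i .$$
It depends only on the image of $a$ in $A_N=G_N/G_N^\circ$. Put $\spr(N)=\spr_1(N,1)$. We write $\ec(X)$ for the Euler characteristic of a variety $X$. For $N'\in\fl$, the symbols $A_{N'}$, $\spr_q(N',a')$ and $\spr(N')$ refer to $L$.
\end{blank}

\begin{blank}
A \emph{datum} for $G$ is a triple $\x=(N,h,a)$, where $N$ is nilpotent, $h:\C^*\to T$ is the cocharacter of an $\mathfrak{sl}_2$-triple $(N,h,N^-)$, and $a\in T$ has finite order and fixes $N$. Thus $h$ is $W$-conjugate to the weighted Dynkin diagram of $N$. Two data are \emph{equivalent} if the pairs $(N,aG_N^\circ)$ are conjugate under $G$.

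Every pair of a nilpotent element and an element of its component group is conjugate to one coming from a datum. Indeed, each component of $G_N$ contains an element of finite order that centralizes the triple, and this element lies in a maximal torus of the connected group $G_0$. Let $\mathcal M(G)$ be a set of representatives of the equivalence classes of data. An explicit choice is provided by \cite{Som}.
\end{blank}

\begin{blank}\label{note:hodge}
For a variety $X$ with an automorphism $a$ of finite order put
$$E_q(X,a)=\sum_{i,p}(-1)^i\tr\big(a,\gr_F^pH^i_c(X,\C)\big)q^p,$$
where $F$ is the Hodge filtration \cite{Del}. We use the following standard properties.
\begin{enumerate}[(a)]
\item $E_q$ is additive over partitions into $a$-stable locally closed subsets.
\item If $X\to X'$ is $a$-equivariant and is a locally trivial bundle with fiber $\C^d$, then $E_q(X,a)=q^dE_q(X',a)$.
\item If $X$ is smooth and projective, then $E_q(X,a)=\sum_{p,j}(-q)^p(-1)^j\tr(a,H^j(X,\Omega^p))$.
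\end{enumerate}
\end{blank}

\begin{blank}\label{note:zeta}
Let $S$ be a torus with a cocharacter $h$. For $k\in\{0,2\}$ and a character $\chi$ of $S$, nonzero if $k=0$, put
$$\zeta_k(\chi)=\begin{cases} q&\text{if }\br{\chi,h}>k,\\[2pt] \dfrac{q-e^\chi}{1-e^\chi}&\text{if }\br{\chi,h}=k,\\[6pt] 1&\text{if }\br{\chi,h}<k,\end{cases}\qquad\qquad \theta(\chi)=\frac{\zeta_0(\chi)}{\zeta_2(\chi)}.$$
Let $\Lambda(S)$ be the ring generated by $q^{\pm1}$, all $e^\chi$, and all $(q-e^\chi)^{-1}$. Its elements can be evaluated at any point of $S$, with values in $\C(q)$.
\end{blank}

\section{Main theorem}
Let $\x=(N,h,a)$ be a datum for $G$ and $\x'=(N',h',a')$ a datum for $L$. Apply \ref{note:zeta} to the torus $T\times T$ with the cocharacter $(h,h')$, and define
$$\Psi^G_L(h,h')=\sum_{w\in W}\sum_{v\in W_L}\ \prod_{\alpha\in R^+}\theta(-w\alpha,0)\prod_{\alpha\in R_L^+}\theta(0,v\alpha)\prod_{\alpha\in I}\big(\zeta_0(-w\alpha,v\alpha)-1\big).$$
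We allow $G=L$.

\begin{thm}\label{thm:main}\
\begin{enumerate}[i)]
\item $\Psi^G_L(h,h')$ lies in $\Lambda(T\times T)$. Its value $\Phi^G_L(\x,\x')$ at $(a,a')$ lies in $\C[q]$ and is divisible by the nonzero polynomial $\Phi^L_L(\x',\x')$.
\item As class functions on $W_L$,
$$\Res^W_{W_L}\spr_q(N,a)=\sum_{\x'=(N',h',a')\in\mathcal M(L)}\frac{\Phi^G_L(\x,\x')}{\Phi^L_L(\x',\x')}\ \spr_q(N',a').$$
\end{enumerate}
\end{thm}

Single terms of $\Psi^G_L$ may have poles at $(a,a')$. By i) these cancel, so the value can be computed as a limit along a generic curve. The theorem is proved in the next two sections.

\begin{rmk}
Let $G$ be classical and $P$ the stabilizer of a line, isotropic outside type $A$. The varieties $\cP_{N,N'}$ of Section \ref{sec:proof} are then unions of the strata used in \cite{K1} and \cite{K3}. The restriction formulas \cite[Theorems 4.4 and 5.3]{K1} and \cite[Theorem 4.1]{K3} evaluate the expansion ii) in terms of partitions in this case.
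\end{rmk}

\section{Fibers of equivariant subbundles}
Let $K$ be a connected reductive group with Lie algebra $\fk$ and maximal torus $S$. Let $Y$ be a smooth projective $K$-variety with $Y^S$ finite, and let $\cD\subset Y\times\fk$ be a $K$-stable subbundle with quotient $\cE$. For a datum $(N,h,a)$ for $K$ put
$$Y_N=\{y\in Y\mid N\in\cD_y\}.$$
The geometric part of the next proof adapts the argument of \cite{DLP} for flag varieties.

\begin{lem}\label{lem:fiber}
The sum
$$\sum_{y\in Y^S}\ \prod_{\chi\in T_yY}\zeta_0(\chi)\prod_{\chi\in\cE_y}\zeta_2(\chi)^{-1},$$
in which the products run over $S$-weights with multiplicity, lies in $\Lambda(S)$. Its value at $a$ is $E_q(Y_N,a)$.
\end{lem}

\begin{proof}
Let $F$ run over the components of the fixed locus $Y^h$. Each is smooth, projective and $K_0$-stable. Put $F_N=F\cap Y_N$.

Let $\cS=N+\ker\ad N^-$ be the Slodowy slice. It is transversal to all adjoint orbits and $\cD\to\fk$ is equivariant, so $\tilde\cS=\cD\cap(Y\times\cS)$ is smooth. Let $\C^*$ act on $\tilde\cS$ by
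$$t*(y,x)=(h(t)y,\ t^{-2}h(t)\cdot x).$$
Its weights on $\ker\ad N^-$ are negative. Hence $(y,x)$ has a limit as $t\to0$ if and only if $x=N$. By the Bia{\l}ynicki-Birula theorem (\cite{BB}, \cite{Hes}) applied to $\tilde\cS$, the variety $Y_N$ is a disjoint union of affine space bundles over the $F_N$. The rank at $y\in F_N$ is the number of positive weights on $T_{(y,N)}\tilde\cS$. As a virtual representation this tangent space is $T_yY-t^{-2}\cE_y+t^{-2}\ker\ad N^-$. So the rank is
$$d_F=\#\{\chi\in T_yY\mid\br{\chi,h}>0\}-\#\{\chi\in\cE_y\mid\br{\chi,h}>2\},$$
which may be computed at any $y\in F^S$. By \ref{note:hodge}(a) and (b),
\begin{equation}\label{eq:bb}
E_q(Y_N,a)=\sum_Fq^{d_F}E_q(F_N,a).
\end{equation}

Let $\cD_2$ and $\cE_2$ be the summands of $h$-weight $2$ in $\cD|_F$ and $\cE|_F$. The element $N\in\fk_2$ defines an $a$-invariant section of $\cE_2$ with zero locus $F_N$. The map $\cD_2\to\fk_2$ is $K_0$-equivariant and $[\fk_0,N]=\fk_2$, so $N$ is a regular value. Thus the section is transversal to the zero section.

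Write $\lambda_t\mathcal V=\sum_pt^p\bigwedge^p\mathcal V$. The conormal sequence gives $\lambda_{-q}\Omega_{F_N}=(\lambda_{-q}\Omega_F/\lambda_{-q}\cE_2^*)|_{F_N}$, and the Koszul complex of the section resolves $\mathcal O_{F_N}$. Both statements are $a$-equivariant. By \ref{note:hodge}(c), $E_q(F_N,a)$ is the trace of $a$ on the coherent Euler characteristic over $F$ of
$$\lambda_{-q}\Omega_F\cdot\lambda_{-1}\cE_2^*\cdot(\lambda_{-q}\cE_2^*)^{-1}.$$
Although the section need not be $S$-invariant, this class is a power series in $q$ with $S$-equivariant coefficients. Its Euler characteristic is therefore a power series $\psi_F$ whose coefficients are virtual characters of $S$. The localization formula \cite[Chapter 5]{CG} gives
$$\psi_F=\sum_{y\in F^S}\ \prod_{\chi\in T_yF}\frac{1-qe^{-\chi}}{1-e^{-\chi}}\prod_{\chi\in\cE_{2,y}}\frac{1-e^{-\chi}}{1-qe^{-\chi}}.$$
After multiplication by all the denominators $1-qe^{-\chi}$, it becomes a polynomial in $q$ whose coefficients are still virtual characters. Hence $\psi_F\in\Lambda(S)$ and $\psi_F(a)=E_q(F_N,a)$. The sum in the lemma is $\sum_Fq^{d_F}\psi_F$, so the result follows from \eqref{eq:bb}.
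\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
The group $G\times L$ acts on $G/UZ(L)$ by left and right translation, $(g_1,l)g=g_1gl^{-1}$. The subvariety
$$X_{N,N'}=\{g\in G/UZ(L)\mid g^{-1}\cdot N\in N'+\fu\}$$
is stable under $G_N\times L_{N'}$. Put
$$\phi^G_L(\x,\x')=E_q\big(X_{N,N'},(a,a')\big).$$
We first prove the restriction formula with $\phi$ in place of $\Phi$, and then show that $\phi=\Phi$.

\begin{prop}\label{prop:res}
The polynomial $\phi^L_L(\x',\x')$ is nonzero and divides $\phi^G_L(\x,\x')$. Moreover
$$\Res^W_{W_L}\spr_q(N,a)=\sum_{\x'\in\mathcal M(L)}\frac{\phi^G_L(\x,\x')}{\phi^L_L(\x',\x')}\ \spr_q(N',a').$$
\end{prop}

\begin{proof}
Consider the projection $\pi:\B_N\to G/P$. Its image is the disjoint union, over the nilpotent orbits of $L$, of the varieties
$$\cP_{N,N'}=\{gP\mid g^{-1}\cdot N\in L\cdot N'+\fu\}.$$
By \cite[\S2]{BM} (see also \cite[Theorem 5.1]{HS}), $W_L$ acts on $R\pi_*\Q$. This action induces the restriction of the Springer action on $H^*(\B_N)$, and the Springer action for $L$ on the stalks. It is obtained from a Galois covering by intermediate extension and pull-back, so it lifts to mixed Hodge modules \cite{MSa}. The long exact sequences and Leray spectral sequences used below therefore respect both the group actions and the Hodge filtrations.

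Put $Z=L_{N'}/Z(L)$ and $X=X_{N,N'}$. Then $Z/Z^\circ=A_{N'}$, the map $X\to\cP_{N,N'}$ is a principal $Z$-bundle, and $\pi^{-1}(\cP_{N,N'})=(X\times\B'_{N'})/Z$. Hence
$$H^j_c(\cP_{N,N'},R^{i}\pi_*\Q)=\big(H^j_c(X/Z^\circ)\otimes H^{i}(\B'_{N'})\big)^{A_{N'}}.$$
Take traces on $\gr_F$ and use \ref{note:spr} for both $G$ and $L$. Writing $C(a')$ for the centralizer of $a'$ in $A_{N'}$, we get
\begin{equation}\label{eq:res}
\Res^W_{W_L}\spr_q(N,a)=\sum_{\x'\in\mathcal M(L)}\frac{E_q\big(X_{N,N'}/Z^\circ,(a,a')\big)}{|C(a')|}\ \spr_q(N',a').
\end{equation}

Next consider the principal $Z^\circ$-bundle $p:X\to X/Z^\circ$. Translations act trivially on $H_c^*(Z^\circ)$, so $R^jp_!\Q$ is constant with fiber $H^j_c(Z^\circ)$. The element $(a,a')$ acts on this fiber through conjugation by $a'$. Thus
\begin{equation}\label{eq:factor}
\phi^G_L(\x,\x')=E_q\big(X/Z^\circ,(a,a')\big)\,E_q(Z^\circ,a').
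\end{equation}
The last factor is monic of degree $\dim Z$. This follows from Poincar\'e duality, since $\gr_F^0H^j(Z^\circ)=0$ for $j>0$ \cite[9.1.5]{Del}.

If $G=L$ and $\x=\x'$, then $X/Z^\circ=A_{N'}$ and $(a',a')$ acts on it by conjugation. So $\phi^L_L(\x',\x')=|C(a')|\,E_q(Z^\circ,a')$. Together with \eqref{eq:res} and \eqref{eq:factor} this proves the proposition.
\end{proof}

Let $\bar L$ be the wonderful compactification of $L/Z(L)$. We recall the following from \cite{DP} (see also \cite{EJ}). Here $U_L^\pm$ are the unipotent subgroups with roots $\pm R_L^+$.
\begin{enumerate}[(a)]
\item $\bar L$ is a smooth projective $L\times L$-variety. The complement of $L/Z(L)$ is a divisor with simple normal crossings, whose components $D_\alpha$ are indexed by $\alpha\in I$.
\item Embed $T/Z(L)$ in $\C^I$ by $\tau\mapsto(e^{-\alpha}(\tau))_{\alpha\in I}$. Multiplication extends to an open embedding $U_L^-\times\C^I\times U_L^+\to\bar L$, and the translates of its image cover $\bar L$. In this chart $D_\alpha$ is defined by the coordinate indexed by $\alpha$.
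\item The orbit of $y_0=(1,0,1)$ is $\bigcap_\alpha D_\alpha\simeq\B'\times\B'$. It contains all the $T\times T$-fixed points.
\end{enumerate}

The next lemma is also in \cite{DP}. We include the proof in order to fix the weights. Let $\fl'=[\fl,\fl]$.

\begin{lem}\label{lem:graph}
The graphs $\fd_y=\{(y\cdot x,x)\mid x\in\fl'\}$, for $y\in L/Z(L)$, extend to an $L\times L$-stable subbundle $\fd$ of $\bar L\times(\fl\oplus\fl)$. The nonzero weights of $\fd_{y_0}$ are $(\alpha,0)$ and $(0,-\alpha)$ for $\alpha\in R_L^+$.
\end{lem}

\begin{proof}
Choose root vectors $x_\alpha$. For $\tau\in T/Z(L)$, the space $\fd_\tau$ is spanned by the diagonal copy of $\ft\cap\fl'$ and the vectors
$$(x_\alpha,\ e^{-\alpha}(\tau)x_\alpha),\qquad(e^{-\alpha}(\tau)x_{-\alpha},\ x_{-\alpha}),\qquad\alpha\in R_L^+.$$
Each $e^{-\alpha}(\tau)$ is a nonconstant monomial in the coordinates of $\C^I$. So these vectors extend to $\C^I$, remain independent there, and have the stated weights at the origin. By (b) and equivariance, the map $y\mapsto\fd_y$ to the Grassmannian is regular on $\bar L$.
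\end{proof}

\begin{prop}\label{prop:phi}
$\Psi^G_L(h,h')$ lies in $\Lambda(T\times T)$, and its value at $(a,a')$ is $\phi^G_L(\x,\x')$.
\end{prop}

\begin{proof}
Let $K=G\times L$ and $S=T\times T$. Then $((N,N'),(h,h'),(a,a'))$ is a datum for $K$. Let $P$ act on $\bar L$ on the left through $L$, and for $J\subset I$ put
$$Y^J=G\times^P\bigcap_{\alpha\in J}D_\alpha,\qquad\text{so that}\quad Y^\emptyset=G\times^P\bar L.$$
These are smooth projective $K$-varieties. The complement of $\bigcup_\alpha Y^{\{\alpha\}}$ in $Y^\emptyset$ is identified with $G/UZ(L)$ by $g\mapsto[g,1]$. Define a $K$-stable subbundle $\cD$ of $Y^\emptyset\times(\g\oplus\fl)$ by
$$\cD_{[g,y]}=\{(g\cdot(x+u),\,x')\mid(x,x')\in\fd_y,\ u\in\fu\}.$$
We have $(N,N')\in\cD_{[g,1]}$ if and only if $g^{-1}\cdot N\in N'+\fu$. So inclusion and exclusion give
\begin{equation}\label{eq:incl}
\phi^G_L(\x,\x')=\sum_{J\subset I}(-1)^{|J|}E_q\big(Y^J_{(N,N')},(a,a')\big).
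\end{equation}

We apply Lemma \ref{lem:fiber} to each $Y^J$ and the restriction of $\cD$ to it. By (c), all the $Y^J$ have the same $S$-fixed points, namely the distinct points $(w,v)[1,y_0]$ with $(w,v)\in W\times W_L$. By (b), the tangent weights of $Y^J$ at $[1,y_0]$ are
$$(-\alpha,0)\ \ (\alpha\in R^+),\qquad(0,\alpha)\ \ (\alpha\in R_L^+),\qquad(-\alpha,\alpha)\ \ (\alpha\in I-J).$$
By Lemma \ref{lem:graph}, the nonzero weights of $\cE$ at this point are exactly those of the first two families. Its zero weights contribute $\zeta_2(0)=1$. Hence the term of $(w,v)[1,y_0]$ in Lemma \ref{lem:fiber} is
$$\prod_{\alpha\in R^+}\theta(-w\alpha,0)\prod_{\alpha\in R_L^+}\theta(0,v\alpha)\prod_{\alpha\in I-J}\zeta_0(-w\alpha,v\alpha).$$
Multiplying by $(-1)^{|J|}$ and summing over $J$, $w$ and $v$ gives $\Psi^G_L(h,h')$. Both claims now follow from Lemma \ref{lem:fiber} and \eqref{eq:incl}.
\end{proof}

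Propositions \ref{prop:res} and \ref{prop:phi} together prove Theorem \ref{thm:main}.

\section{Shorter formula for Euler characteristics}\label{sec:ec}
When $q=1$ and $a=1$, one sum over a subset of $W$ suffices. Let $N\in\g$ and $h$ be as before, and let $N'\in\fl$ be nilpotent. After conjugation, $N'$ is distinguished in the Lie algebra of a Levi subgroup $M$ with $T\subset M\subset L$, and $h':\C^*\to T$ comes from an $\mathfrak{sl}_2$-triple in $\fm$. We grade $\fm$ by $h'$ and $\g$ by $h$. Let $R_M$ be the set of roots of $M$.

Choose a cocharacter $\kappa$ of $T$ which vanishes on $I$ and is positive on the other simple roots. Choose a cocharacter $\sigma$ of $T$ whose centralizer in $L$ is $M$. For $k\in\{0,2\}$, let $\Sigma_k$ (resp.\ $\Delta_k$) be the set of $\alpha\in R$ such that
$$\big(\br{\alpha,\kappa},\ \br{\alpha,h'}-k,\ \br{\alpha,\sigma}\big)\in\Z^3$$
is lexicographically negative (resp.\ zero). Thus $\Delta_k$ is the set of roots in $\fm_k$. Put
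\begin{align*}
W(h,h')&=\{w\in W\mid\br{w\alpha,h}=\br{\alpha,h'}\text{ for all }\alpha\in R_M\},\\
n'&=\#\{v\in W_L\mid vR_M=R_M,\ vh'=h'\}.
\end{align*}
In the following theorem roots are regarded as linear functions on $\ft$.

\begin{thm}\label{thm:ec}
The rational function
$$\frac1{n'}\sum_{w\in W(h,h')}\ \prod_{\substack{\alpha\in\Sigma_0\\ \br{w\alpha,h}=0}}\frac{1+w\alpha}{w\alpha}\prod_{\substack{\alpha\in\Sigma_2\\ \br{w\alpha,h}=2}}\frac{w\alpha}{1+w\alpha}\ \cdot\ \frac{\prod_{\alpha\in\Delta_0}(1+w\alpha)}{\prod_{\alpha\in\Delta_2}(1+w\alpha)}$$
is regular at $0\in\ft$. Let $c(N,N')$ be its value there. Then, summing over the nilpotent orbits of $L$,
$$\Res^W_{W_L}\spr(N)=\sum_{N'}c(N,N')\,\spr(N'),\qquad\ec(\B_N)=\sum_{N'}c(N,N')\,\ec(\B'_{N'}).$$
In particular, $N'$ occurs only if some $W$-conjugate of $h$ differs from $h'$ by a central cocharacter of $M$.
\end{thm}

A reduced divisor $D$ in a smooth variety $Z$ is \emph{free} if the sheaf $T_Z(-\log D)$ of vector fields tangent to $D$ is locally free. It is \emph{locally quasi-homogeneous} if near each point it has, in some analytic coordinates, an equation that is homogeneous for positive weights. By \cite{CNM}, if $D$ has both properties then the logarithmic de Rham complex computes the cohomology of $Z-D$. If moreover $Z$ is projective, the Riemann--Roch theorem gives
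\begin{equation}\label{eq:log}
\ec(Z-D)=\int_Zc\big(T_Z(-\log D)\big).
\end{equation}
The next lemma is an analogue of a result of \cite{BuM} on Dynkin quivers. Put $V=\fm_2$, $\fh=\fm_0\cap[\fm,\fm]$ and $D=V-M_0\cdot N'$.

\begin{lem}\label{lem:free}
$D$ is a locally quasi-homogeneous free divisor, and the action map $\fh\otimes\mathcal O_V\to T_V(-\log D)$ is an isomorphism.
\end{lem}

\begin{proof}
Since $N'$ is distinguished, $\dim\fh=\dim V$. So $D$ is the zero set of $f(x)=\det(\ad x:\fh\to V)$.

Given $x\in V$, choose an $\mathfrak{sl}_2$-triple $(x,h_x,x^-)$ with $h_x\in\fm_0$ and $x^-\in\fm_{-2}$. Then $V=[\fh,x]\oplus(V\cap\ker\ad x^-)$. Put $\cS_x=x+(V\cap\ker\ad x^-)$. Near $x$, the pair $(V,D)$ is the product of the orbit of $x$ and the pair $(\cS_x,D\cap\cS_x)$. The cocharacter $\mu=h'-h_x$ fixes $x$ and has positive weights on $V\cap\ker\ad x^-$. This proves local quasi-homogeneity.

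There are finitely many $M_0$-orbits in $V$ \cite{Vin}, so each component of $D$ contains an orbit of codimension one in $V$. Take $x$ in such an orbit. Its stabilizer in $\fh$ is spanned by $\mu$. Also $\cS_x$ is a line, and if $s$ is its linear coordinate centered at $x$, then $\mu$ acts on it by a nonzero multiple of $s\,\partial_s$. Hence $f|_{\cS_x}$ has a simple zero at $x$, and $f$ is a reduced equation of $D$. Saito's criterion \cite{KSa} states that $\dim V$ vector fields tangent to $D$ form a basis of $T_V(-\log D)$ if their determinant is a reduced equation of $D$. This gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ec}]
The Euler characteristic of a local system on a variety is its rank times that of the variety. Apply this to the $W_L$-isotypic parts of the sheaves $R^i\pi_*\C$ on the strata in Proposition \ref{prop:res}. We see that it suffices to prove the regularity statement and that $c(N,N')=\ec(\cP_{N,N'})$.

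Let $Q\subset P$ be the parabolic subgroup containing $T$ with roots $R-\Sigma_0$. Its Levi subgroup is $M_0$. Let $\fv$ be the sum of the root spaces for $R-\Sigma_2$, and write $\fv=V\oplus\fv^+$ as a $T$-module. Both $\fv$ and $\fv^+$ are $Q$-stable. Put
$$\fv^\circ=(V-D)+\fv^+,\qquad Y=\{gQ\in G/Q\mid g^{-1}\cdot N\in\fv^\circ\}.$$

We first compare $Y$ with $\cP_{N,N'}$. Let $U'$ be the unipotent radical of $Q\cap L$. By $\mathfrak{sl}_2$-theory on each $\sigma$-weight space of $\fl$, we have $[\fu',N']=\fv^+\cap\fl$. Orbits of unipotent groups in affine varieties are closed, so $U'\cdot N'=N'+(\fv^+\cap\fl)$. Therefore $\fv^\circ=(Q\cap L)\cdot N'+\fu$. It follows that $Y$ maps onto $\cP_{N,N'}$ with fibers
$$L_{N'}/(L_{N'}\cap Q)=C/(C\cap Q),$$
where $C$ is the centralizer in $L$ of the triple of $N'$. Now $Z(M)$ is a maximal torus of $C$, and $C\cap Q$ has Levi factor $C\cap M$. Counting $Z(M)$-fixed points, the fiber has Euler characteristic $|N_C(M)/(C\cap M)|$. Let $H$ be the stabilizer of $h'$ in $N_L(M)$. It preserves the open orbit $V-D$, so $H=M_0N_C(M)$. Thus $N_C(M)/(C\cap M)\simeq H/M_0$, which has order $n'/|W_{M_0}|$. We obtain
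\begin{equation}\label{eq:fib}
\ec(\cP_{N,N'})=\frac{|W_{M_0}|}{n'}\,\ec(Y).
\end{equation}

As $\fv^\circ$ is a cone, $h$ acts on $Y$ and $\ec(Y)=\ec(Y^h)$. The components of $(G/Q)^h$ are the varieties $F=G_0wQ/Q$. To study one of them, conjugate $(N,h)$ by $w^{-1}$ and so assume that $w=1$. Suppose $gQ\in F\cap Y$ with $g\in G_0$. The component of $g^{-1}\cdot N$ in $V$ is distinguished in $\fm$ and is fixed by $h-h'$. Hence $h-h'$ is central in $M$. So only the components with $w\in W(h,h')$ meet $Y$.

Assume now that $h-h'$ is central in $M$. Then $M_0\subset G_0$ and $V\subset\g_2$. The map $G_0\to\g_2$, $g\mapsto g^{-1}\cdot N$, is smooth. Let $\hat Z$ be the preimage of $\g_2\cap\fv$ and put $Z=\hat Z/(G_0\cap Q)$. Then $Z\subset F$ is the transversal zero locus of a section of the homogeneous bundle $\cE$ with fiber $\g_2/(\g_2\cap\fv)$. The projection $\rho:\hat Z\to V$ is smooth and equivariant for $G_0\cap Q$, which acts on $V$ through $M_0$. We have $F\cap Y=Z-D_Z$, where $D_Z=\rho^{-1}(D)/(G_0\cap Q)$.

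A local section of $\hat Z\to Z$ followed by $\rho$ is transversal to the $M_0$-orbits. So locally $D_Z$ is the preimage of some $D\cap\cS_x$ under a submersion $Z\to\cS_x$. By Lemma \ref{lem:free} and its proof, $D_Z$ is free and locally quasi-homogeneous. The sheaves $T_Z/T_Z(-\log D_Z)$ and $T_V/T_V(-\log D)$ have the same equivariant pull-back to $\hat Z$. Hence, writing $\underline V$ and $\underline\fh$ for the homogeneous bundles,
$$[T_Z(-\log D_Z)]=[T_F]-[\cE]-[\underline V]+[\underline\fh]$$
in the Grothendieck group of $Z$. By \eqref{eq:log},
$$\ec(F\cap Y)=\int_Fc(T_F)\,\frac{c_{\mathrm{top}}(\cE)}{c(\cE)}\,\frac{c(\underline\fh)}{c(\underline V)}.$$
All these bundles are $T$-equivariant. The equivariant integral is a power series on $\ft$ whose constant term is the ordinary integral. By localization it is the sum, over the fixed points $wQ\in F$, of the terms in the statement. As $F$ varies these points run over $W(h,h')/W_{M_0}$. Now \eqref{eq:fib} completes the proof.
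\end{proof}

\section{Closed formulas in some special cases}
In this section $\zeta_k$ and $\theta$ with a single argument refer to $T$ and $h$. Put $\omega(w)=\prod_{\alpha\in R^+}\theta(-w\alpha)$.

\begin{prop}\label{prop:special}
Let $\x=(N,h,a)$ be a datum for $G$.
\begin{enumerate}[(a)]
\item $\sum_i\tr(a,H^{2i}(\B_N))q^i$ is the value at $a$ of $\sum_{w\in W}\omega(w)$.
\item If $I=\{\gamma\}$, then $\Res^W_{W_L}\spr_q(N,a)=b_1+b_0(1+q\sgn)$ with $b_0,b_1\in\C[q]$. Here $b_1$ is the value at $a$ of
$$q^{-1}\sum_{w\in W}\omega(w)\big(\zeta_2(-w\gamma)-1\big),$$
and $b_0$ is then determined by (a).
\item If $\x'$ is a datum for $G$ that is not equivalent to $\x$, then $\Phi^G_G(\x,\x')=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is Theorem \ref{thm:main} for $L=T$. In (b), $\mathcal M(L)$ consists of a zero and a regular datum, and we may take $a'=1$. For the regular one, $h'=\gamma^\vee$ and $\Phi^L_L(\x',\x')=E_q(\C,1)=q$. Restrict $\Psi^G_L$ to $T\times\{1\}$. The terms with $v=1$ vanish because $\theta(0,\gamma)$ does. In the other terms $\theta(0,-\gamma)=1$, and $\zeta_0(-w\gamma,-\gamma)$ becomes $\zeta_2(-w\gamma)$. In (c), the finite set $X_{N,N'}/Z^\circ$ has no point fixed by $(a,a')$, so \eqref{eq:factor} gives zero.
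\end{proof}

\begin{rmk}
For $N=0$, part (a) is the identity of \cite{Mac} for the Poincar\'e polynomial of $W$. At $q=1$ it gives in one formula the characters of $A_N$ tabulated in \cite[Appendix B]{K1}.
\end{rmk}

\begin{example}
Let $G$ be of type $G_2$, with short simple root $\alpha$ and long simple root $\beta$. Let $N$ be of type $G_2(a_1)$, so that $\br{\alpha,h}=0$ and $\br{\beta,h}=2$. The three classes of $A_N\simeq\mathfrak S_3$ are represented by data with $e^\beta(a)=1$ and $e^\alpha(a)$ of order $1$, $2$, $3$. For $0\le k\le4$ put
$$S_k=(1+s_\alpha)\Big(\zeta_0(-\alpha)\prod_{0\le j<k}\zeta_2(\beta+j\alpha)^{-1}\Big).$$
Then $S_0=1+q$. On the subtorus $e^\beta=1$, with $x=e^\alpha$, we have
$$S_k=\frac{q-x}{1-x}\prod_{0\le j<k}\frac{1-x^{3-j}}{q-x^{3-j}}\qquad(k\ge1).$$
So $r=S_1(a)$ equals $3,1,0$ respectively, and $S_k(a)=0$ for $k\ge2$.

There are six sets $-wR^+$ containing $-\alpha$. They are $-R^+$ and those obtained from it by changing signs so as to include, in turn, $\beta$, $\beta+\alpha$, $2\beta+3\alpha$, $\beta+2\alpha$, $\beta+3\alpha$. In each of the latter, the root included last is the only simple root on which $h$ is positive. The sum in Proposition \ref{prop:special}(a) is $S_0+qS_1+2q^2S_2+q^3S_3+q^4S_4$, with value $1+q+rq$. At $q=1$ this gives the multiplicities $3,1,0$ listed in \cite[Appendix B]{K1}. In (b) we find $b_1=S_0-S_1(a)$ for $\gamma=\beta$ and $b_1=qS_1(a)$ for $\gamma=\alpha$. Therefore
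\begin{align*}
\Res^W_{\br{s_\beta}}\spr_q(N,a)&=(1+q-r)+r(1+q\sgn),\\
\Res^W_{\br{s_\alpha}}\spr_q(N,a)&=rq+(1+q\sgn).
\end{align*}
The two recursions for $\ec(\B_N)$ read $5=-1\cdot1+3\cdot2$ and $5=3\cdot1+1\cdot2$. Thus, unlike those in \cite[Theorem 3.1]{K1}, the coefficients $c(N,N')$ can be negative, and no formula for them in this generality can be free of signs.
\end{example}

\end{document}
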